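\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\def\eps{\varepsilon}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\Y{\mathbf{Y}}
\def\T{\mathbf{T}}

\begin{document}

\title[The fractal Weyl law for $p$-adic Schottky groups]{Resonances and the fractal Weyl law for Schottky subgroups of $\PGL_2(\mathbb{Q}_p)$}
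\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove the fractal Weyl law for every Schottky subgroup of $\PGL_2(\Qp)$ whose quotient graph is regular with edges of equal length. The Selberg zeta function of such a group, twisted by a character of level $N$, has $\asymp p^{\delta N}$ zeros per period, where $\delta$ is the dimension of the limit set. We count the zeros exactly, confine them to a strip independent of the character, and determine when they lie on the line $\Re s=\delta/2$.

  For arbitrary Schottky subgroups we obtain a zero-free strip that is uniform in the character, and deduce exponential mixing of the diagonal flow and equidistribution of multipliers in shrinking residue classes. The proofs rest on an exact stationary phase calculation that splits a bounded power of the transfer operator into bounded blocks, together with a form of Chebotarev's theorem on roots of unity.
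\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}\label{sec:overview}
Fix a prime $p$, and let $v$ denote the valuation on $\Qp$. We study the zeros of the Selberg zeta functions attached to quotients of $G:=\PGL_2(\Qp)$ that are typically of infinite volume.

By a \emph{Schottky group} we mean a discrete, finitely generated, torsion-free, non-abelian subgroup $\Gamma$ of $G$. We recall some standard facts \cite{GvdP,Serre}. The group $\Gamma$ acts freely and without inversions on the Bruhat--Tits tree $\T$, whose boundary is $\mathbb{P}^1(\Qp)$. Each $\gamma\neq1$ in $\Gamma$ is conjugate in $G$ to $z\mapsto q(\gamma)z$ for a unique \emph{multiplier} $q(\gamma)\in p\Zp$, and translates along an axis by the distance $\ell(\gamma):=v(q(\gamma))$. The axes fill out a subtree $\T_\Gamma$, whose boundary is the limit set $\Lambda$. The quotient
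\[
  \Y:=\Gamma\backslash\T_\Gamma
\]
is a finite connected graph, possibly with loops and multiple edges, in which every vertex has valence at least $2$. Vertices of valence at least $3$ exist; we call them \emph{branch vertices}.

Let $\Y_n$ be the set of non-backtracking paths in $\Y$ consisting of $n$ directed edges. The non-backtracking adjacency matrix on $\Y_1$ is irreducible \cite{KS}. We write its Perron eigenvalue as $p^\delta$. Then $\delta\in(0,1]$ is the Hausdorff dimension of $\Lambda$, and
\begin{equation}\label{eq:path-count}
  |\Y_n|\asymp p^{\delta n}.
\end{equation}
Implied constants may depend upon $p$ and $\Gamma$, but upon nothing else.

\begin{definition}[Resonances]\label{defn:resonances}
  Let $\chi$ be a continuous character of $\Zp^\times$, extended to $\Qp^\times$ by $\chi(p):=1$. Its \emph{level} $N=N(\chi)$ is the least positive integer for which $\chi^2$ is trivial on $1+p^N\Zp$. Set
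  \[
    Z(s,\chi):=\prod_{\{\gamma\}}\bigl(1-\chi(q(\gamma))\,p^{-s\ell(\gamma)}\bigr),
  \]
  the product running over the primitive conjugacy classes in $\Gamma$. It converges for $\Re s>\delta$ to a polynomial in $p^{-s}$ (Lemma \ref{lem:determinant}). The \emph{resonances} of $(\Gamma,\chi)$ are its zeros, taken modulo $2\pi i/\log p$ and counted with multiplicity. We write $\mathcal{N}(\sigma,\chi)$ for the number of resonances with $\Re s\geq\sigma$.
\end{definition}

For trivial $\chi$ this is the reciprocal of Ihara's zeta function \cite{Ihara}, which depends only upon the graph $\Y$; see \cite{APW} for recent work on resonances of graphs. Characters of large level detect how $\Gamma$ sits inside $G$, and $p^N$ plays the role of the frequency $|\Im s|$ in the real theory.

\begin{question}\label{question}
  How many resonances does $(\Gamma,\chi)$ have as $N\rightarrow\infty$, and where do they lie?
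\end{question}

We first recall what is known over the real numbers. In the next two statements, $\Delta$ is a non-elementary Schottky subgroup of $\PSL_2(\mathbb{R})$ whose limit set has dimension $\delta$.

\begin{theorem}[Guillop\'e--Lin--Zworski \cite{GLZ}]\label{thm:GLZ}
  For each fixed $\sigma$, the Selberg zeta function of $\Delta$ has $O(T^\delta)$ zeros with $\Re s\geq\sigma$ and $T\leq\Im s\leq T+1$, as $T \rightarrow \infty$.
\end{theorem}

\begin{theorem}[Naud \cite{Naud05}]\label{thm:Naud}
  For some $\eta>0$, the only zero of that function with $\Re s>\delta-\eta$ is $s=\delta$.
\end{theorem}

Upper bounds of the first type go back to Sj\"ostrand \cite{Sjostrand}. The \emph{fractal Weyl law} is the conjecture that they give the true order of magnitude once $\sigma$ is sufficiently negative; see \cite{LSZ} and \cite[Conjecture 5]{Zworski}. The known lower bounds, such as those of \cite{GZ}, fall far short of it, and Li--Matheus--Pan--Tao \cite{LMPT} note that the sharp lower bound is not known for any nontrivial Schottky group. The difficulty is that resonances are eigenvalues of a highly non-normal operator, which could a priori be close to nilpotent. The law is known for the Walsh model of an open baker's map, whose spectrum was computed by Nonnenmacher--Zworski \cite{NZ}; see \cite{DJ} for upper bounds and conjectures concerning the usual quantization.

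In our setting the fractal Weyl law takes the following form. We have not seen it stated over $\Qp$, although a similar growth pattern is conjectured in \cite{LMPT} for certain truncated zeta functions of degenerating families of complex Schottky groups.

\begin{conjecture}\label{conj:fwl}
  For each Schottky group $\Gamma\leq G$ there is a real number $\sigma$ such that $\mathcal{N}(\sigma,\chi)\asymp p^{\delta N}$ for all $\chi$ of sufficiently large level $N$.
\end{conjecture}

\begin{definition}\label{defn:regular}
  We call $\Gamma$ \emph{regular of type $(d,e)$} if every branch vertex of $\Y$ has valence $d+1$ and consecutive branch vertices on any non-backtracking path are exactly $e$ edges apart. In that case $2\leq d\leq p$ and $p^{\delta e}=d$.
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
  Conjecture \ref{conj:fwl} holds for every regular Schottky group. More precisely, let $\Gamma$ be regular of type $(d,e)$, let $b$ be the number of branch vertices of $\Y$, and let $\chi$ have level $N>e$. Then $(\Gamma,\chi)$ has exactly
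  \[
    e\,b\,(d+1)\,d^{\lceil N/e\rceil-1}\asymp p^{\delta N}
  \]
  resonances, and each of them satisfies $-\delta dp^e/2\leq\Re s<\delta$.
\end{theorem}

Unless $(d,e)=(p,1)$, the limit set is a proper fractal and $\Gamma$ has infinite covolume. We know of no earlier example of a non-elementary Schottky group of infinite covolume, over any local field, for which the fractal Weyl law has been proved. We do not prove the lower bound in Conjecture \ref{conj:fwl} for irregular $\Gamma$; see Remark \ref{rmk:irregular}.

\begin{remark}\label{rmk:examples}
  Regular groups are plentiful. Let $o\in\T$ be the vertex fixed by $K:=\PGL_2(\Zp)$. Suppose that $\gamma_1,\dotsc,\gamma_k\in G$, with $k\geq2$, each move $o$ a distance $e$, and that the $2k$ segments from $o$ to the vertices $\gamma_i^{\pm1}o$ begin with distinct edges. Mapping edges to translates of these segments immerses, hence embeds, the subdivided Cayley tree of the free group in $\T$. Thus the $\gamma_i$ generate a regular Schottky group of type $(2k-1,e)$.

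  In particular, $k$ independent Haar-random elements of the double coset $K\operatorname{diag}(p^e,1)K$ generate such a group with probability at least $1-k(2k-1)/(p+1)$. So do any $k\geq 2$ of the free generators of the Lubotzky--Phillips--Sarnak lattice \cite{LPS}, with $e=1$.
\end{remark}

\subsection{Location of the resonances}\label{sec:location}
Numerical experiments over the reals show many resonances near the line $\Re s=\delta/2$ \cite{LSZ,GLZ}, and in the Walsh model almost all of them approach the corresponding circle \cite{NZ}. For regular groups we can say exactly when this happens.

\begin{theorem}[The critical line]\label{thm:line}
  Retain the hypotheses of Theorem \ref{thm:main}.
  \begin{enumerate}
  \item If $d=p$ and $N\equiv1\pmod e$, then every resonance lies on the line $\Re s=\delta/2$.
  \item Otherwise, a proportion at least $c$ of the resonances satisfy $\Re s\leq\delta/2-c$, where $c>0$ depends only upon $p$ and $e$.
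  \end{enumerate}
\end{theorem}

Our remaining results require no regularity. Call $\chi$ \emph{exceptional} if there is a complex number $\theta$ such that $\chi(q(\gamma))=\theta^{\ell(\gamma)}$ for all $\gamma\neq1$ in $\Gamma$. In that case $Z(s,\chi)$ is a vertical translate of $Z(s,1)$, and so vanishes somewhere on the line $\Re s=\delta$.

\begin{theorem}[Density and spectral gap]\label{thm:gap}
  Let $\Gamma\leq G$ be any Schottky group.
  \begin{enumerate}
  \item The total number of resonances of $(\Gamma,\chi)$ is $O(p^{\delta N})$. For $\delta/2\leq\sigma\leq\delta$, one has $\mathcal{N}(\sigma,\chi)\ll p^{2(\delta-\sigma)N}$.
  \item The exceptional characters form a finite group. There exists $\eta>0$ such that $Z(s,\chi)\neq0$ whenever $\chi$ is not exceptional and $\Re s>\delta-\eta$.
  \end{enumerate}
\end{theorem}

The first assertion is the analogue of Theorem \ref{thm:GLZ} and of the density estimate of \cite{Naud14}. The second is the analogue of Theorem \ref{thm:Naud}.

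\subsection{Multipliers and mixing}\label{sec:intro-applications}
Let $U\leq\Zp^\times$ be the intersection of the kernels of the exceptional characters. It is open by Theorem \ref{thm:gap}. For $C\subseteq\Zp^\times$, let $\mathcal{P}(t,C)$ be the number of primitive conjugacy classes $\{\gamma\}$ with $q(\gamma)\in p^tC$.

\begin{theorem}[Equidistribution of multipliers]\label{thm:pgt}
  For each Schottky group $\Gamma$ there exists $\eta>0$ with the following property. Let $n\geq1$ satisfy $1+p^n\Zp\subseteq U$, and let $C$ be a coset of $1+p^n\Zp$ in $\Zp^\times$. Then for all $t\geq1$,
  \[
    \mathcal{P}(t,C)=\frac{\mathcal{P}(t,CU)}{[U:1+p^n\Zp]}+O(p^{(\delta-\eta)t}).
  \]
\end{theorem}

The error term does not depend upon $n$, so the estimate has content for $n$ as large as a fixed multiple of $t$.

Write $a(y)\in G$ for the map $z\mapsto yz$. The group $a(\Qp^\times)$ acts on the right on the compact set
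\[
  \Omega:=\{\Gamma g:g(0),g(\infty)\in\Lambda\}\subseteq\Gamma\backslash G.
\]
The quotient $\Omega/a(\Zp^\times)$ is the space of bi-infinite non-backtracking paths in $\Y$. We equip $\Omega$ with its Bowen--Margulis measure, that is, the $a(\Zp^\times)$-invariant lift of the measure of maximal entropy on that path space. Let $K(n)\leq K$ be the principal congruence subgroup of level $p^n$.

\begin{theorem}[Exponential mixing]\label{thm:mixing}
  For each Schottky group $\Gamma$ there exists $\eta>0$ with the following property. Let $n\geq1$, and let $F_1,F_2$ be functions on $\Gamma\backslash G/K(n)$. Assume that $F_1$ has mean zero on each $a(U)$-orbit in $\Omega$. Then for all $t\geq0$,
  \[
    \int_\Omega F_1(x)\overline{F_2(x\,a(p^t))}\,dx\ll p^{-\eta(t-2n)}\|F_1\|_{L^2(\Omega)}\|F_2\|_{L^2(\Omega)}.
  \]
\end{theorem}

The hypothesis on $F_1$ removes only the factor $\Omega/a(U)$, which is a finite-state Markov chain and so is governed by the Perron--Frobenius theorem. Exponential mixing on the path space itself is known in much greater generality \cite{Kwon}. The point of Theorem \ref{thm:mixing} is its uniformity in the direction of $a(\Zp^\times)$, which makes it the counterpart of the theorem of Sarkar--Winter \cite{SW} on frame flows.

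\subsection{The block decomposition}\label{sec:method}
We realize $Z(s,\chi)$ as the determinant of a transfer operator $L_\chi$ acting on functions on $\Y_N$. (Path spaces, with the level as semiclassical parameter, are used in \cite{Nelson} for cocompact $\Gamma$.) The operator removes an edge from one end of a path and appends an edge at the other. A power $L_\chi^r$ therefore splits into blocks of bounded size, indexed by the part of the path that is left untouched.

The entries of a block are values of $\chi$, over which we have no control. However, its $2\times2$ cross-ratios are values of $\chi^{-2}$ at cross-ratios of points of $\mathbb{P}^1(\Qp)$ that are very close to $1$, and there the character is additive. After its rows and columns are rescaled by phases, each block thus becomes a submatrix of a Fourier matrix \emph{of bounded order}. For any $\Gamma$ and suitable $r$, that submatrix has rank at least two, which gives the spectral gap. For regular $\Gamma$ it is square, and Chebotarev's argument shows that it is invertible. We then control the inverse of the relevant operator as well as the operator itself, so non-normality does no harm.

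A shift composed with a small Fourier matrix is also the mechanism of the Walsh model \cite{NZ}. There all blocks are equal and the spectrum is explicit; here neither is the case. The non-triviality of a cross-ratio is the non-integrability condition in the method of Dolgopyat \cite{Dolgopyat,Naud05}. In our setting it yields a contraction after boundedly many steps.

\subsection{Further remarks}

\begin{remark}\label{rmk:irregular}
  If $\Gamma$ is irregular, then the two ends of a path may branch differently, and the blocks are in general rectangular. The operator $L_\chi$ then has a kernel, and we do not know how to bound the dimension of its generalized kernel. The lower bound in Conjecture \ref{conj:fwl} remains open in that case.
\end{remark}

\begin{remark}
  Lemma \ref{lem:chebotarev} uses that the residue field has prime order: the character table of the additive group of a larger finite field has vanishing minors. Lemma \ref{lem:contraction} uses that $1+p^2\Zp$ is procyclic. Over a proper extension of $\Qp$, the second part of Theorem \ref{thm:gap} fails for groups contained in $\PGL_2(\Qp)$, since infinitely many characters are then trivial on all multipliers.
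\end{remark}

\subsection*{Organization of this paper.}
We set up the transfer operator in \S\ref{sec:transfer} and decompose it in \S\ref{sec:stationary}. Theorems \ref{thm:main} and \ref{thm:line} are proved in \S\ref{sec:weyl}, Theorem \ref{thm:gap} in \S\ref{sec:gap}, and Theorems \ref{thm:pgt} and \ref{thm:mixing} in \S\ref{sec:applications}.

\section{Transfer operators}\label{sec:transfer}
From now on, all paths are non-backtracking. We fix a Schottky group $\Gamma$ and a character $\chi$ of level $N$, and set $\omega:=\chi^{-2}$.

\subsection{Coordinates}\label{sec:coordinates}
For a directed edge $E$ of $\T$, let $D(E)\subset\mathbb{P}^1(\Qp)$ be the set of endpoints of the rays that begin with $E$. The group $G$ is transitive on directed edges, and one of them has $D(E)=\Zp$. Since $\Gamma$ acts freely, we may choose for each directed edge $E$ of $\T_\Gamma$ a M\"obius transformation $z_E\in G$ such that
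\[
  z_E(D(E))=\Zp,\qquad z_{\gamma E}=z_E\circ\gamma^{-1}\quad(\gamma\in\Gamma).
\]
The usual description of $\T$ by discs gives the following two facts.
\begin{itemize}
\item[(F)] The paths $(E,\dotsc,E')$ in $\T$ with $n$ edges and given first edge $E$ correspond bijectively to the cosets of $p^{n-1}\Zp$ in $\Zp$, via $z_E(D(E'))$.
\item[(B)] The paths $(E',\dotsc,E)$ in $\T$ with $n$ edges and given last edge $E$ correspond bijectively to the cosets of $p^n\Zp$ in $p\Zp$, via the image of $\mathbb{P}^1(\Qp)-D(E')$ under $1/z_E$.
\end{itemize}
To a path $P=(E_0,\dotsc,E_r)$ in $\T_\Gamma$ we attach the transition map $g_P:=z_{E_0}\circ z_{E_r}^{-1}$. It depends only upon the image of $P$ in $\Y$.

\begin{lemma}\label{lem:transition}
  One has $g_P'(z)=\mu_P(1+c_Pz)^{-2}$ with $v(\mu_P)=r$ and $c_P\in p\Zp$. If two distinct paths $P,P'$ of the same length agree in exactly their last $i\geq1$ edges, then $v(c_P-c_{P'})=i$.
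\end{lemma}
\begin{proof}
  The pole of $g_P$ is the image under $z_{E_r}$ of the point $z_{E_0}^{-1}(\infty)$, which lies outside $D(E_0)$. Write this pole as $-1/c_P$. Then $g_P'$ has the stated shape, and $-c_P$ belongs to the coset attached to $P$ by (B). This gives both assertions about $c_P$. Since $1+c_Pz$ is a unit for $z\in\Zp$, the map $g_P$ scales distances on $\Zp$ by $|\mu_P|$. By (F), it sends $\Zp$ onto a coset of $p^r\Zp$. Hence $v(\mu_P)=r$.
\end{proof}

\subsection{The determinant formula}
An infinite path $(E_1,E_2,\dotsc)$ in $\T_\Gamma$ is determined by its first edge and its endpoint $x\in D(E_1)\cap\Lambda$. We identify functions on infinite paths in $\Y$ with $\Gamma$-invariant functions of such pairs $(E_1,x)$. Those depending only upon the first $n$ edges form the space $C(\Y_n)$ of functions on $\Y_n$. Define
\[
  L_\chi f(E_1,x):=\sum_{E_0}\chi\bigl(g_{(E_0,E_1)}'(z_{E_1}(x))\bigr)f(E_0,x),
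\]
the sum running over the edges $E_0$ of $\T_\Gamma$ for which $(E_0,E_1)$ is a path. The chain rule and Lemma \ref{lem:transition} give
\begin{equation}\label{eq:iterate}
  L_\chi^rf(E_1,x)=\sum_{P=(E_{1-r},\dotsc,E_1)}\chi(\mu_P)\,\omega\bigl(1+c_Pz_{E_1}(x)\bigr)f(E_{1-r},x).
\end{equation}
As $c_P\in p\Zp$, the weights depend upon $z_{E_1}(x)$ only modulo $p^{N-1}$, hence by (F) only upon $P$ and $E_1,\dotsc,E_N$. It follows that
\begin{equation}\label{eq:lowering}
  L_\chi C(\Y_{n+1})\subseteq C(\Y_n)\quad\text{for }n\geq N.
\end{equation}
In particular, $L_\chi$ preserves $C(\Y_N)$. Traces, determinants and eigenvalues of $L_\chi$ will always refer to that space.

\begin{lemma}\label{lem:determinant}
  For $t\geq1$,
  \begin{equation}\label{eq:trace}
    \tr L_\chi^t=\sum_{\{\gamma\}:\,\ell(\gamma)\mid t}\ell(\gamma)\,\chi(q(\gamma))^{t/\ell(\gamma)},
  \end{equation}
  the sum running over primitive classes. Consequently $Z(s,\chi)=\det(1-p^{-s}L_\chi)$.
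\end{lemma}
\begin{proof}
  On $C(\Y_N)$, the operator $L_\chi$ is a weighted adjacency matrix for the directed graph with vertex set $\Y_N$ and edge set $\Y_{N+1}$. The closed walks of length $t$ in that graph correspond to the $t$-periodic bi-infinite paths in $\Y$. Lift such a path to $(E_i)_{i\in\mathbb{Z}}$ in $\T_\Gamma$, with forward endpoint $x$, and let $\gamma\in\Gamma$ satisfy $\gamma E_i=E_{i+t}$ for all $i$. The transition map of $(E_0,\dotsc,E_t)$ is $z_{E_0}\circ\gamma\circ z_{E_0}^{-1}$. Its derivative at its attracting fixed point $z_{E_t}(x)=z_{E_0}(x)$ is $q(\gamma)$, so the walk has weight $\chi(q(\gamma))$.

  Each primitive class of length $\ell\mid t$ accounts in this way, through its $(t/\ell)$th power, for exactly $\ell$ periodic paths. This proves \eqref{eq:trace}. The last assertion follows by comparing logarithms.
\end{proof}

\section{Stationary phase}\label{sec:stationary}
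Let $1\leq r<N$. For $w=(E_1,\dotsc,E_{N-r})\in\Y_{N-r}$, let $A(w)$ be the set of ways to prolong $w$ backward by $r$ edges, and $B(w)$ the set of ways to prolong it forward by $r$ edges. Each element of $\Y_N$ may be written in exactly one way as $\alpha w$ with $\alpha\in A(w)$, and in exactly one way as $w\beta$ with $\beta\in B(w)$.

Given $w$, we lift it to $\T_\Gamma$. For $\alpha\in A(w)$, let $\mu_\alpha,c_\alpha$ be the constants that Lemma \ref{lem:transition} attaches to the path $\alpha E_1$. For $\beta\in B(w)$, let $z_\beta\in\Zp$ be any point of the coset that (F) attaches to $w\beta$. Then \eqref{eq:iterate} says that for $f\in C(\Y_N)$,
\begin{equation}\label{eq:blocks}
  L_\chi^rf(w\beta)=\sum_{\alpha\in A(w)}M_w(\beta,\alpha)f(\alpha w),
  \qquad
  M_w(\beta,\alpha):=\chi(\mu_\alpha)\,\omega(1+c_\alpha z_\beta).
\end{equation}
Thus $L_\chi^r$ becomes the direct sum of the matrices $M_w$ once its rows and its columns are suitably (and differently) reordered.

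\begin{lemma}[Normal form for the blocks]\label{lem:normal-form}
  Fix $\alpha_0\in A(w)$ and $\beta_0\in B(w)$. There are $x_\alpha,y_\beta\in\Zp$ with $x_{\alpha_0}=y_{\beta_0}=0$ such that
  \begin{equation}\label{eq:cross-ratio}
    \frac{M_w(\beta,\alpha)M_w(\beta_0,\alpha_0)}{M_w(\beta_0,\alpha)M_w(\beta,\alpha_0)}=\omega(1+x_\alpha y_\beta)
  \end{equation}
  for all $\alpha,\beta$, and such that for $\alpha\neq\alpha'$ and $\beta\neq\beta'$:
  \begin{enumerate}
  \item if $\alpha E_1$ and $\alpha'E_1$ agree in exactly their last $i$ edges, then $v(x_\alpha-x_{\alpha'})=i$;
  \item if $w\beta$ and $w\beta'$ agree in exactly their first $j$ edges, then $v(y_\beta-y_{\beta'})=j-1$.
  \end{enumerate}
  In particular, $M_w$ differs from the matrix $(\omega(1+x_\alpha y_\beta))_{\beta,\alpha}$ by unitary diagonal factors on the left and right.
\end{lemma}
\begin{proof}
  Write $c_0:=c_{\alpha_0}$ and $z_0:=z_{\beta_0}$, and set
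  \[
    x_\alpha:=\frac{c_\alpha-c_0}{1+c_\alpha z_0},\qquad y_\beta:=\frac{z_\beta-z_0}{1+c_0z_\beta}.
  \]
  Then \eqref{eq:cross-ratio} follows from the identity
  \[
    (1+cz)(1+c_0z_0)-(1+cz_0)(1+c_0z)=(c-c_0)(z-z_0).
  \]
  We have
  \[
    x_\alpha-x_{\alpha'}=\frac{(c_\alpha-c_{\alpha'})(1+c_0z_0)}{(1+c_\alpha z_0)(1+c_{\alpha'}z_0)},
  \]
  which is a unit multiple of $c_\alpha-c_{\alpha'}$. In the same way, $y_\beta-y_{\beta'}$ is a unit multiple of $z_\beta-z_{\beta'}$. Assertions (1) and (2) now follow from Lemma \ref{lem:transition} and (F), respectively.
\end{proof}

\section{The fractal Weyl law}\label{sec:weyl}

\subsection{Minors of Fourier matrices}
For roots of unity of order $p$, the invertibility in the following lemma is a theorem of Chebotarev (see \cite{SL}). The classical argument extends to prime powers; we include it together with the quantitative information that we need.

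\begin{lemma}\label{lem:chebotarev}
  Let $k\geq1$ and $2\leq d\leq p$, and let $\zeta$ be a primitive $p^k$th root of unity. Let $a_1,\dotsc,a_d\in\Zp$ be distinct modulo $p$, and likewise $b_1,\dotsc,b_d$. Set $M:=(\zeta^{a_ib_j})_{i,j}$.
  \begin{enumerate}
  \item Every singular value of $M$ lies in the interval $[d^{-dp^k/2},d)$.
  \item If $d=p$ and $k=1$, then $d^{-1/2}M$ is unitary. Otherwise $|\det M|<d^{d/2}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may take the $a_i$ and $b_j$ to be nonnegative integers. Set $Q(X):=\det(X^{a_ib_j})\in\mathbb{Z}[X]$. Expanding the exponentials and applying the Cauchy--Binet formula, we find that
  \[
    Q(\exp y)=\frac{\prod_{i<j}(a_j-a_i)(b_j-b_i)}{1!\,2!\dotsm(d-1)!}\,y^{d(d-1)/2}+\text{(higher powers of $y$)}.
  \]
  Hence $Q(X)=(X-1)^{d(d-1)/2}Q_1(X)$, where $Q_1\in\mathbb{Z}[X]$ and $Q_1(1)$ is the displayed coefficient. By hypothesis, $p\nmid Q_1(1)$. The minimal polynomial $\Phi$ of $\zeta$ has $\Phi(1)=p$, so it does not divide $Q_1$. Therefore $\det M=Q(\zeta)\neq0$.

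  The Hilbert--Schmidt norm of $M$ is $d$. Since $M$ has rank at least two, its singular values are less than $d$. Next, $\det M$ is a nonzero algebraic integer in a field of degree $\varphi\leq p^k-1$, and each of its conjugates has modulus at most $d^{d/2}$ by Hadamard's inequality. Thus $|\det M|\geq d^{-d(\varphi-1)/2}$. The least singular value is at least $|\det M|/d^{d-1}\geq d^{-dp^k/2}$. This proves (1).

  The first case of (2) is the orthogonality of characters modulo $p$. Conversely, equality in Hadamard's inequality forces $\sum_j\zeta^{(a_1-a_2)b_j}=0$. Since $\Phi(X)=\sum_{i=0}^{p-1}X^{ip^{k-1}}$ and $a_1-a_2$ is a unit, the set of residues of the $b_j$ modulo $p^k$ is then invariant under translation by $p^{k-1}$. As the $b_j$ are distinct modulo $p$, this requires $k=1$ and $d=p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Gamma$ be regular of type $(d,e)$, and let $N>e$. Define the \emph{phase} of a path to be the number of steps, between $0$ and $e-1$, by which it must be prolonged backward in order to start at a branch vertex. For $j\in\mathbb{Z}/e\mathbb{Z}$, let $V_j\subseteq C(\Y_N)$ consist of the functions supported on paths of phase $j$.

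The operator $L_\chi$ maps $V_j$ into $V_{j+1}$. Hence $\tr L_\chi^t$ vanishes unless $e\mid t$, in which case the $e$ spaces $V_j$ contribute equally to it. Writing $W$ for the restriction of $L_\chi^e$ to $V_0$, we deduce from Lemma \ref{lem:determinant} that
\begin{equation}\label{eq:Z-via-W}
  Z(s,\chi)=\det(1-p^{-es}W).
\end{equation}
A path of phase $0$ with $N$ edges is specified by its first edge and by a choice among $d$ edges at each of the distances $e,2e,\dotsc,m$ from its start, where
\[
  m:=e(\lceil N/e\rceil-1)
\]
is the largest multiple of $e$ less than $N$. Therefore
\begin{equation}\label{eq:dim}
  \dim V_0=b\,(d+1)\,d^{\lceil N/e\rceil-1}.
\end{equation}

We apply \S\ref{sec:stationary} with $r=e$. The paths $w$, $\alpha w$ and $w\beta$ have the same phase, so up to reordering rows and columns, $W$ is the direct sum of the $M_w$ for which $w$ has phase $0$. Fix such a $w$.

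Since $w$ starts at a branch vertex, $A(w)$ has $d$ elements, and any two of them differ in the edge immediately preceding $w$. An element of $B(w)$ is specified by choosing an outgoing edge at each of the distances $N-e,\dotsc,N-1$ from the start of $w$. Exactly one of these distances, namely $m$, is a multiple of $e$. So $B(w)$ also has $d$ elements, and any two of the paths $w\beta$ agree in exactly their first $m$ edges. By Lemma \ref{lem:normal-form},
\[
  x_\alpha=p\,a_\alpha,\qquad y_\beta=p^{m-1}b_\beta,
\]
where the $a_\alpha\in\Zp$ are distinct modulo $p$, as are the $b_\beta\in\Zp$.

We have $m\geq e$ and $m\geq N-e$, hence $2m\geq N$. It follows that $u\mapsto\omega(1+p^mu)$ is an additive character of $\Zp$. By the definition of the level, its kernel is $p^k\Zp$, where
\[
  k:=N-m\in\{1,\dotsc,e\}.
\]
Thus $\omega(1+x_\alpha y_\beta)=\zeta^{a_\alpha b_\beta}$ for a primitive $p^k$th root of unity $\zeta$, and $M_w$ agrees up to unitary diagonal factors with a matrix of the kind treated in Lemma \ref{lem:chebotarev}.

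Every singular value of $W$ therefore lies in $[d^{-dp^e/2},d)$, and so does the modulus of every eigenvalue. In particular, no eigenvalue is zero. By \eqref{eq:Z-via-W}, each eigenvalue $\lambda$ contributes exactly $e$ resonances, the solutions of $p^{es}=\lambda$. The theorem follows from \eqref{eq:dim} and the relation $d=p^{\delta e}$. \qed

\subsection{Proof of Theorem \ref{thm:line}}
In the above notation, $k=1$ precisely when $N\equiv1\pmod e$. If this holds and $d=p$, then $d^{-1/2}W$ is unitary by Lemma \ref{lem:chebotarev}(2). Every resonance then satisfies $p^{e\Re s}=d^{1/2}$, that is, $\Re s=\delta/2$.

Otherwise, each block has $|\det M_w|<d^{d/2}$. Only finitely many matrices arise in Lemma \ref{lem:chebotarev} with $k\leq e$, so there exists $c_1>0$, depending only upon $p$ and $e$, such that $|\det M_w|^{1/d}\leq p^{e(\delta/2-c_1)}$ for all $w$ of phase $0$. Since $|\det W|=\prod_w|\det M_w|$, the average of $\Re s$ over the resonances is at most $\delta/2-c_1$.

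By Theorem \ref{thm:main}, each resonance has $\Re s\geq-p^{e+1}/2$. The proportion $\rho$ of resonances with $\Re s\leq\delta/2-c_1/2$ thus satisfies $\rho\,(1+p^{e+1})/2\geq c_1/2$, as required. \qed

\section{The spectral gap}\label{sec:gap}
We now allow $\Gamma$ to be any Schottky group.

\subsection{Proof of Theorem \ref{thm:gap}(1)}
By Lemma \ref{lem:determinant} and \eqref{eq:path-count}, there are at most $|\Y_N|\ll p^{\delta N}$ resonances. For the second bound we may assume that $N\geq2$, and take $r:=N-1$. By \eqref{eq:blocks}, the matrix of $L_\chi^r$ has $|\Y_{N+r}|$ nonzero entries, each of modulus one. Schur's inequality bounds the sum of the squared moduli of its eigenvalues by its squared Hilbert--Schmidt norm. Hence
\[
  \mathcal{N}(\sigma,\chi)\,p^{2\sigma(N-1)}\leq|\Y_{2N-1}|\ll p^{2\delta N}. \qquad\qed
\]

\subsection{A contraction estimate}\label{sec:contraction}
Let $R,S:\Y_1\rightarrow\mathbb{R}_{>0}$ be right and left Perron eigenvectors. Thus $p^\delta R(E)$ is the sum of $R$ over the successors of $E$, while $p^\delta S(E)$ is the sum of $S$ over the predecessors of $E$. We normalize so that $\sum_ER(E)S(E)=1$. The measure of maximal entropy $\nu$ assigns to the cylinder $(E_1,\dotsc,E_n)$ the mass $S(E_1)R(E_n)p^{-\delta(n-1)}$. Viewing $S$ as a function of the first edge of a path, set
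\[
  P_\chi f:=p^{-\delta}S^{-1}L_\chi(Sf).
\]
Then $P_1$ is the adjoint of the shift on $L^2(\nu)$. Since $|P_\chi f|\leq P_1|f|$, each $P_\chi$ has norm at most one. All norms below are those of $L^2(\nu)$.

Let $h$ be the greatest distance between consecutive branch vertices on a path in $\Y$.

\begin{lemma}\label{lem:contraction}
  Set $r:=2h-1$. There exists $c>0$, depending only upon $\Gamma$, such that
  \[
    \|P_\chi^rf\|^2\leq(1-c)\|f\|^2
  \]
  for all $\chi$ of level $N>2h$ and all $f\in C(\Y_N)$.
\end{lemma}
\begin{proof}
  For $w\in\Y_{N-r}$, define probability vectors on $A(w)$ and $B(w)$ by
  \[
    \pi^-_\alpha:=\nu(\alpha w)/\nu(w),\qquad\pi^+_\beta:=\nu(w\beta)/\nu(w).
  \]
  Each entry is $p^{-\delta r}$ times a ratio of two values of $S$ or of $R$, and so is at least some $\kappa>0$ depending only upon $\Gamma$. By \eqref{eq:blocks},
  \[
    P_\chi^rf(w\beta)=\sum_\alpha\pi^-_\alpha u_{\beta\alpha},\qquad u_{\beta\alpha}:=M_w(\beta,\alpha)f(\alpha w).
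  \]
  The usual formula for a variance then gives $\|f\|^2-\|P_\chi^rf\|^2=\sum_w\nu(w)\mathcal{E}_w$, where
  \[
    \mathcal{E}_w:=\sum_\beta\pi^+_\beta\sum_{\{\alpha,\alpha'\}}\pi^-_\alpha\pi^-_{\alpha'}|u_{\beta\alpha}-u_{\beta\alpha'}|^2,
  \]
  the inner sum running over unordered pairs. Fix $w$, and let $\eps$ be the largest of the numbers $|u_{\beta\alpha}-u_{\beta\alpha'}|$, so that $\mathcal{E}_w\geq\kappa^3\eps^2$. The lemma will follow, with $c=\kappa^3p^{-2r}$, once we show that
  \begin{equation}\label{eq:goal}
    \max_\alpha|f(\alpha w)|\leq p^r\eps.
  \end{equation}

  Leaving $w$ in either direction, we reach a branch vertex in at most $h-1$ steps. We may therefore choose $\alpha_0\neq\alpha_1$ and $\beta_0\neq\beta_1$ for which the integers $i,j$ of Lemma \ref{lem:normal-form} satisfy
  \[
    1\leq i\leq h,\qquad N-r\leq j\leq N-r+h-1.
  \]
  The valuation $k:=i+j-1$ of $x_{\alpha_1}y_{\beta_1}$ then satisfies $2\leq N-r\leq k\leq N-1$. Since $k\geq2$, the element $1+x_{\alpha_1}y_{\beta_1}$ topologically generates $1+p^k\Zp$. Since $k<N$, the character $\omega$ is nontrivial on that group. Hence $\xi:=\omega(1+x_{\alpha_1}y_{\beta_1})$ is a root of unity other than $1$ whose order divides $p^r$, and so $|\xi-1|\geq4p^{-r}$.

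  For each of $\beta=\beta_0$ and $\beta=\beta_1$, the number $f(\alpha_1w)$ lies within $\eps$ of
  \[
    \frac{M_w(\beta,\alpha_0)}{M_w(\beta,\alpha_1)}f(\alpha_0w).
  \]
  By \eqref{eq:cross-ratio}, these two approximations differ by the factor $\xi$. Thus $|\xi-1|\,|f(\alpha_0w)|\leq2\eps$, whence $|f(\alpha_0w)|\leq p^r\eps/2$. Finally, $|f(\alpha w)|\leq|f(\alpha_0w)|+\eps$ for every $\alpha$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}(2)}
If $N>2h$, then Lemma \ref{lem:contraction} bounds the spectral radius of $P_\chi$ on $C(\Y_N)$ by $(1-c)^{1/(2r)}$. In particular, $Z(s,\chi)$ has no zero on the line $\Re s=\delta$, so $\chi$ is not exceptional. Only finitely many characters have level $N\leq2h$. The exceptional characters, which are visibly closed under multiplication, thus form a finite group.

For the characters of level $N\leq2h$ we use Wielandt's theorem \cite[Theorem 8.4.5]{HJ}: if $A$ is an irreducible nonnegative matrix and $|B|\leq A$ entrywise, then the spectral radius of $B$ is at most that of $A$, with equality only if $B=\theta DAD^{-1}$ for some scalar $\theta$ of modulus one and unitary diagonal matrix $D$. We apply it to the matrices of $L_1$ and $L_\chi$ on $C(\Y_N)$; the former is irreducible, with spectral radius $p^\delta$. In the case of equality, every closed walk of length $t$ has weight $\theta^t$, so the proof of Lemma \ref{lem:determinant} shows that $\chi$ is exceptional.

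Combining the two cases, we obtain $\eta>0$ such that
\begin{equation}\label{eq:decay}
  \|P_\chi^tf\|\ll p^{-\eta t}\|f\|\qquad(t\geq0,\ f\in C(\Y_N))
\end{equation}
uniformly for non-exceptional $\chi$. We conclude by Lemma \ref{lem:determinant}. \qed

\section{Multipliers and mixing}\label{sec:applications}
Let $\eta$ be as in \eqref{eq:decay}. We may assume that $\eta\leq\delta$.

\subsection{Proof of Theorem \ref{thm:pgt}}
We prove the theorem with $\eta/2$ in place of $\eta$, and may assume that $t$ is large. For $C\subseteq\Zp^\times$, let $\psi(t,C)$ be the sum of $\ell(\gamma)$ over the primitive classes for which $\ell(\gamma)\mid t$ and $q(\gamma)^{t/\ell(\gamma)}\in p^tC$. By \eqref{eq:trace} for the trivial character,
\[
  \psi(t,C)\ll p^{\delta t},\qquad\psi(t,C)=t\,\mathcal{P}(t,C)+O(p^{\delta t/2}).
\]
It thus suffices to prove the estimate with $\psi$ in place of $\mathcal{P}$.

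Set $n_1:=\lfloor\eta t/2\rfloor$, and suppose first that $n\leq n_1$. By \eqref{eq:trace} and orthogonality, $\psi(t,C)$ is the average of $\overline{\chi}(C)\tr L_\chi^t$ over the characters $\chi$ of $\Zp^\times/(1+p^n\Zp)$. The exceptional characters are precisely those trivial on $U$. Together they contribute $\psi(t,CU)/[U:1+p^n\Zp]$. Each of the others has level at most $n$, and so
\[
  |\tr L_\chi^t|\leq|\Y_n|\,p^{(\delta-\eta)t}\ll p^{(\delta-\eta/2)t}.
\]

If $n>n_1$, then $C$ lies in a coset $C_1$ of $1+p^{n_1}\Zp$, and the case just treated gives
\[
  \psi(t,C)\leq\psi(t,C_1)\ll p^{\delta t-n_1}+p^{(\delta-\eta/2)t}\ll p^{(\delta-\eta/2)t}.
\]
The main term obeys the same bound. \qed

\subsection{Proof of Theorem \ref{thm:mixing}}
We begin by writing the flow as a skew product. Let $\mathbf{E}=(E_i)_{i\in\mathbb{Z}}$ be a path in $\T_\Gamma$ with forward endpoint $x^+$ and backward endpoint $x^-$. Let $\varsigma(\mathbf{E})\in G$ be the unique element that sends $0,\infty$ to $x^+,x^-$ and for which $z_{E_1}\circ\varsigma(\mathbf{E})$ has derivative $1$ at $0$. With $z^\pm:=z_{E_1}(x^\pm)$, we have
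\begin{equation}\label{eq:section}
  z_{E_1}\circ\varsigma(\mathbf{E})=
  \begin{pmatrix}1&z^+\\0&1\end{pmatrix}
  \begin{pmatrix}1&0\\(z^--z^+)^{-1}&1\end{pmatrix}.
\end{equation}
Let $\tau$ be the shift $(E_i)\mapsto(E_{i+1})$, and define $\phi(\mathbf{E})\in\Zp^\times$ by
\[
  p\,\phi(\mathbf{E}):=g'_{(E_1,E_2)}(z_{E_2}(x^+)).
\]
The chain rule gives $\varsigma(\tau\mathbf{E})=\varsigma(\mathbf{E})\,a(p\,\phi(\mathbf{E}))$. Hence $(\mathbf{E},u)\mapsto\Gamma\varsigma(\mathbf{E})a(u)$ identifies the product of the space of bi-infinite paths in $\Y$ and the group $\Zp^\times$ with $\Omega$. In these coordinates, the Bowen--Margulis measure is the product of $\nu$ and Haar measure, and $a(p)$ acts by
\[
  (\mathbf{E},u)\mapsto(\tau\mathbf{E},u/\phi(\mathbf{E})).
\]

By (F) and (B), the matrix \eqref{eq:section} is determined modulo $p^n$ by $E_{2-n},\dotsc,E_{n+1}$. A $K(n)$-invariant function therefore depends only upon those edges and upon $u$ modulo $p^n$. By Lemma \ref{lem:transition}, the class of $\phi(\mathbf{E})$ modulo $p^n$ depends only upon $E_1,\dotsc,E_{n+1}$. Translating both $F_1$ and $F_2$ by $a(p^{n-1})$ affects neither their norms, nor their correlation, nor the mean zero hypothesis. Having done so, we may write
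\[
  F_i(\mathbf{E},u)=\sum_\chi f_{i,\chi}(\mathbf{E})\chi(u),\qquad f_{i,\chi}\in C(\Y_{2n}),
\]
with $\chi$ running over the characters of $\Zp^\times/(1+p^n\Zp)$. The hypothesis on $F_1$ says that $f_{1,\chi}=0$ for exceptional $\chi$.

Since $P_\chi f=P_1((\chi\circ\phi)f)$ and $P_1$ is the adjoint of the shift, the correlation to be estimated equals $\sum_\chi\langle P_\chi^tf_{1,\chi},f_{2,\chi}\rangle$. The required bound is trivial for $t<2n$. For $t\geq2n$, we know from \eqref{eq:lowering} that $P_\chi^{2n}$ maps $C(\Y_{2n})$ into $C(\Y_{N(\chi)})$, and it does not increase norms. By \eqref{eq:decay}, the correlation is thus
\[
  \ll p^{-\eta(t-2n)}\sum_\chi\|f_{1,\chi}\|\,\|f_{2,\chi}\|\leq p^{-\eta(t-2n)}\|F_1\|_{L^2(\Omega)}\|F_2\|_{L^2(\Omega)}. \qquad\qed
\]

\end{document}
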